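\documentclass[a4paper]{article}

\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\title{On sup-norm bounds for $GL(n)$ Eisenstein series:\\ exact exponents and CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Ex}{\mathcal{R}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
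\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
We determine the exact sup-norm exponent, on compact sets and in the spectral aspect, of every maximal parabolic degenerate Eisenstein series on $GL_n$ over a CM field. We do the same for degenerate Eisenstein series with any number of spectral parameters, provided that the block sizes grow geometrically. The exponent is half of the local one. The upper bound holds over all totally complex fields. Apart possibly from parabolic subgroups of type $(k,k)$, it is attained only over CM fields.
\end{abstract}

\tableofcontents

\section{Introduction}

The sup-norm problem asks how large an automorphic form of large eigenvalue can be. The amplification method of Iwaniec and Sarnak \cite{IS} was adapted to Eisenstein series by Young \cite{Yo}, by Huang and Xu \cite{HX}, and over number fields by Assing \cite{As}. For $GL_2$ over a totally complex field of degree $2d$, the result of \cite{As} lowers the local bound $T^{d}$ to $T^{7d/8+\epsilon}$. Bounds of this kind do not reveal the true order of magnitude, which is known in very few cases. The example closest to this paper is due to Blomer \cite{Bl}. He showed that for $n\geq 4$ the exact exponent of the Epstein zeta function, the Eisenstein series of type $(1,n-1)$ on $GL_n$ over $\Q$, is $(n-2)/4$.

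Large values are usually produced by periods, see \cite{RS}, \cite{Mi} and \cite{BM}. Over a CM field the maximal compact subgroup of $GL_n(\C)^d$ comes from a rational unitary group. The corresponding periods were evaluated in \cite{Of}, \cite{LO} and \cite{CO}, and they force Eisenstein series to reach the square root of the local bound. This raises two questions. Are there even larger values at points which no period detects? And is the CM condition really needed for values of this size?

We answer both questions for a class of Eisenstein series in which the rank and the number of spectral parameters are unbounded. There are no larger values, and the CM condition is needed. The proof uses no amplifier. Before stating the results we fix some notation.

\subsection{Set-up and basic definitions}

Let $F$ be a totally complex number field of degree $2d$ with ring of integers $\mathcal{O}$ and ad\`ele ring $\A=F_{\infty}\times\A_{\fin}$. We choose an embedding for each archimedean place $\nu$ and identify $F_{\infty}=\C^d$. Real numbers are embedded diagonally in $F_\infty$. For matrices over $F_{\infty}$ the operations $\bar{x}$ and $x^*={}^t\bar{x}$ are taken place by place. We write $G_m=GL_m$ and $[G_m]=G_m(F)\backslash G_m(\A)$, and $K=K_{\infty}K_{\fin}$ is the standard maximal compact subgroup of the group at hand.

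Fix integers $0=m_0<m_1<\dots<m_r=n$ and put $k_j=m_j-m_{j-1}$. Let $P\subset G_n$ be the block lower triangular parabolic subgroup of type $(k_1,\dots,k_r)$, with modulus character $\delta_P$, and put
\begin{equation*}
	d_P=\dim P\backslash G_n=\sum_{i<j}k_ik_j .
\end{equation*}
We call $P$ \emph{lacunary} if $r\geq 2$ and
\begin{equation*}
	m_2\geq 2m_1 \quad\text{and}\quad m_{j+1}\geq 4m_j \text{ for } 2\leq j<r.
\end{equation*}
Let $f\neq 0$ be a locally constant function on $(P(\A)\cap K)\backslash K/K_{\infty}$. For $t\in\C^r$, $\kappa\in K$ and $p\in P(\A)$ with diagonal blocks $p_1,\dots,p_r$ we set
\begin{equation*}
	f_t(p\kappa)=\delta_P(p)^{\frac12}\prod_j\abs{\det p_j}_{\A}^{it_j}f(\kappa) \quad\text{and}\quad E(g,f,t)=\sum_{\gamma\in P(F)\backslash G_n(F)}f_t(\gamma g).
\end{equation*}
The series converges when all $\Im(t_j-t_{j+1})$ are large. It continues meromorphically, is of moderate growth locally uniformly in $t$ away from its poles, and is regular at real $t$; see \cite[Chapters~IV and VI]{MW}. The choice $f=1$ gives the spherical Eisenstein series. We consider real $t$ with
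\begin{equation}
	T\leq t_j-t_{j+1}\leq C_0T \quad (1\leq j<r), \label{eq:t}
\end{equation}
where $T\geq 3$ and $C_0$ is fixed. Implied constants may depend on $F$, $n$, $f$, $C_0$, $\epsilon$ and on fixed compact sets, but never on $T$ or $t$.

A \emph{Siegel set} $\Sg_m\subset G_m(\A)$ is the set of all products
\begin{equation}
	h=b\,a\,\kappa\, h_{\fin}, \qquad a=\diag(a_1,\dots,a_m),\quad a_1\geq\dots\geq a_m,\quad a_i\in 2^{\Z}. \label{eq:siegel}
\end{equation}
Here $\kappa\in K_{\infty}$, the element $h_{\fin}$ lies in a fixed compact set, and $b$ lies in a fixed compact set $\mathcal{B}$ of upper triangular matrices over $F_{\infty}$ with positive diagonal. We take these compact sets so large that $\Sg_m$ maps onto $[G_m]$. Note that $ba=ac$, where $c=a^{-1}ba$ and $c^{-1}$ are bounded. For fixed $a$ the Haar measure is comparable to $\delta(a)^{-1}db\,d\kappa\,dh_{\fin}$, where $\delta(a)=\prod_{i<j}(a_i/a_j)^{2d}$. We measure the height of $h$ by
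\begin{equation*}
	\Ht(h)=\prod_i A_i^{d}, \qquad A_i=\max(a_i,a_i^{-1}).
\end{equation*}

Finally, let $\Lambda$ be a lattice in a Euclidean space, with successive minima $\lambda_i$. Let $\alpha(\Lambda)$ be the maximum of $\covol(\Delta)^{-1}$ over all subgroups $\Delta\subset\Lambda$. The covolume is taken in the real span of $\Delta$, and $\covol(0)=1$. By Minkowski's second theorem we have, for fixed $c>0$,
\begin{equation}
	\alpha(\Lambda)\asymp\prod_i\max(1,\lambda_i^{-1})\asymp\sum_{w\in\Lambda}e^{-c\abs{w}^2}. \label{eq:L1}
\end{equation}
If $\gamma$ is an invertible linear map with singular values $\varsigma_i$, then
\begin{equation}
	\alpha(\gamma\Lambda)\leq\alpha(\Lambda)\prod_i\max(1,\varsigma_i^{-1}). \label{eq:L2}
\end{equation}
If $\pi$ is a linear map of norm at most one and $\pi\Delta$ is discrete, then
\begin{equation}
	\covol(\Delta)\geq\covol(\Delta\cap\ker\pi)\covol(\pi\Delta). \label{eq:L3}
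\end{equation}

\subsection{Statement of results}

The local bound in this setting, the analogue of $T^d$ for $GL_2$, has size $T^{d\,d_P}$. Our main theorem shows that over a CM field the truth is its square root.

\begin{theorem}\label{th:main}
Let $P$ be lacunary and let $t$ satisfy \eqref{eq:t}.
\begin{enumerate}
\item For every compact set $\Omega\subset G_n(\A)$ we have
\begin{equation*}
	\sup_{g\in\Omega}\abs{E(g,f,t)}\ll T^{\frac12 d\,d_P+\epsilon}.
\end{equation*}
\item If $F$ is a CM field, then there is a compact set $\Omega\subset G_n(\A)$ such that
\begin{equation*}
	\sup_{g\in\Omega}\abs{E(g,f,t)}\gg T^{\frac12 d\,d_P-\epsilon}.
\end{equation*}
When $k_1=k_2$ we assume here that $\abs{q^{2i(t_1-t_2)}-1}\geq 1/\log T$ for all $q$ in a certain finite set of prime powers depending only on $F$.
\end{enumerate}
\end{theorem}

Over all other totally complex fields the Eisenstein series is smaller by a power of $T$.

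\begin{theorem}\label{th:nonCM}
Let $P$ be lacunary, put $k=m_{r-1}$, and let $t$ satisfy \eqref{eq:t}. If $F$ is not a CM field, then for every compact set $\Omega\subset G_n(\A)$ we have
\begin{equation*}
	\sup_{g\in\Omega}\abs{E(g,f,t)}\ll T^{\frac12 d\,d_P-\beta+\epsilon}, \qquad \beta=\frac{k}{36d}\cdot\begin{cases} n-2k &\text{if } r=2,\\ n-4k+\frac12 &\text{if } r\geq 3.\end{cases}
\end{equation*}
\end{theorem}

\begin{rem}
\begin{itemize}
\item Every maximal parabolic subgroup is covered, for both signs of $t_1-t_2$. Indeed, the outer automorphism of $G_n$ exchanges the types $(k,n-k)$ and $(n-k,k)$, and complex conjugation changes the sign of $t$. So the exact exponent over a CM field is $\frac12dk(n-k)$ for all $1\leq k<n$. Examples with more parameters are the types $(1,1,6)$ and $(1,1,6,24)$.
\item For $n=2$ and fixed level, the bound $T^{7d/8+\epsilon}$ of \cite{As} becomes $T^{d/2+\epsilon}$. If $F$ is imaginary quadratic and $P$ has type $(1,n-1)$, then the spherical Eisenstein series is built from Epstein zeta functions in $2n$ variables, and its upper bound follows from \cite[Theorem~1]{Bl}.
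\item The lower bound in Theorem~\ref{th:main} is essentially contained in \cite{Of} and \cite{CO}. We derive it in the appendix. The new results are the two upper bounds.
\item We do not reach the Borel subgroup for $n\geq 3$, and we do not treat real places, the level aspect or cusp forms. For type $(k,k)$ over a field which is not CM we have $\beta=0$, and we do not know whether Theorem~\ref{th:main} is sharp.
\end{itemize}
\end{rem}

The proof removes one block at a time. We write $E$ as an integral over $[G_k]$ of a smaller Eisenstein series against a theta series, whose Gaussian is rotated almost onto the imaginary axis. The square of this theta series is at most the invariant $\alpha$ of a lattice depending on $h\in[G_k]$ and on $g$. For type $(1,n-1)$ over $\Q$ a similar step occurs in \cite{Bl}, where it is combined with estimates of G\"otze \cite{Go}. Pointwise bounds for theta sums of higher rank appear in \cite{MaW}.

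The heart of the matter is that $\alpha^{k/n}$ has mean value $O(T^{\epsilon})$ in $h$, for every $g\in\Omega$ and with no Diophantine hypothesis. The exponent $k/n$ cannot be lowered here without losing sharpness. We obtain it from a commutator identity on the exterior algebra (Lemma~\ref{lm:rank}), which we feed into the method of Eskin, Margulis and Mozes \cite{EMM}. For the space of all rectangular matrices, in place of our Hermitian ones, an estimate with the critical exponent was proved in \cite{KKLM}. Theorem~\ref{th:nonCM} holds because a lattice with nearly maximal $\alpha$ forces complex conjugation to preserve $F$.

The two theorems show that the size of Eisenstein series detects CM fields. Let $\sigma(F,P)$ be the infimum of all $\sigma$ such that $E(g,1,t)\ll T^{\sigma}$ holds on every compact set, for $t$ as in \eqref{eq:t}.

\begin{cor}
Let $P$ be lacunary and not of type $(k,k)$. Then $\sigma(F,P)\leq\frac12d\,d_P$, with equality if and only if $F$ is a CM field.
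\end{cor}

\section{The reduction step}\label{sec:reduction}

We first show that the choice of $f$ does not matter.

\begin{lemma}\label{lm:translate}
Let $f\neq 0$ and $f'$ be as above. There is a finite set $\mathcal{G}\subset G_n(\A_{\fin})$ such that
\begin{equation*}
	\abs{E(g,f',t)}\ll\sum_{g_0\in\mathcal{G}}\abs{E(gg_0,f,t)} \quad\text{for all } g\in G_n(\A) \text{ and } t\in\R^r.
\end{equation*}
\end{lemma}
\begin{proof}
Choose a finite set $S$ of finite places and an open subgroup $K'\subset K_{\fin}$, maximal outside $S$, which fixes $f$ and $f'$. The right $K'$-invariant functions on $(P(\A)\cap K)\backslash K/K_\infty$ form a finite dimensional space. The induced representation of $\prod_{v\in S}G_n(F_v)$ depends only on the point $z=(q_v^{it_j})_{v,j}$ of a compact torus, and it depends continuously on $z$. It is irreducible for every $z$, because unitary parabolic induction on $GL_n$ preserves irreducibility \cite{Be}.

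Hence, for each $z$, the images of $f$ under finitely many double cosets $K'g_0K'$ span this space. They still span it near $z$, and there they represent $f'$ with bounded coefficients. The lemma follows by compactness.
\end{proof}

From now on $P$ is lacunary and $k=m_{r-1}$, so that $n\geq 2k$. Let $M$ be the space of $k\times n$ matrices. We equip $V=M(F_{\infty})$ with the inner product $\langle x,y\rangle=\sum_{\nu}\Re\tr(x_{\nu}y_{\nu}^*)$. Its real dimension is
\begin{equation*}
	N=2dnk.
\end{equation*}
Let $\psi$ be the standard character of $F\backslash\A$. Fourier transforms on $M(\A)$ are taken with respect to $\psi(\tr x\,{}^ty)$. Fix a finite place $\p$ at which $\psi$ is unramified, with uniformizer $\varpi$. Since $n\geq 2k$ we can form $x_0=(I_k,0,0)$ and $y_0=(0,I_k,0)$ in $M$. We define $\Phi=\Phi_{\infty}\prod_{v<\infty}\Phi_v$ by
\begin{align*}
	\Phi_{\infty}(x)&=T^{-N/4}\exp(-\pi\tau\abs{x}^2), \qquad \tau=T^{-1}-i,\\
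	\Phi_{\p}(x)&=\psi_{\p}(\varpi^{-2}\tr x\,{}^ty_0)\,\mathbf{1}_{x_0+\varpi M(\mathcal{O}_{\p})}(x),
\end{align*}
and $\Phi_v=\mathbf{1}_{M(\mathcal{O}_v)}$ at the other finite places. The Fourier transform of $\Phi_{\p}$ is supported in $\varpi^{-2}(\pm y_0+\varpi M(\mathcal{O}_{\p}))$. Thus both $\Phi_{\p}$ and $\hat{\Phi}_{\p}$ are supported on matrices of rank $k$. We put
\begin{equation*}
	\Theta(h,g)=\abs{\det h}_{\A}^{-\frac n2}\abs{\det g}_{\A}^{\frac k2}\sum_{x\in M(F)}\Phi(h^{-1}xg), \qquad (h,g)\in[G_k]\times[G_n].
\end{equation*}
By Lemma~\ref{lm:decay} below, $\Theta$ decays rapidly in $h$. For $\kappa\in K$ let
\begin{equation*}
	f^{\flat}(\kappa)=\int_{G_k(\mathcal{O}_{\p})}\Phi_{\p}(hx_0\kappa_{\p})\,dh.
\end{equation*}
This function is independent of $T$ and $t$, and $f^{\flat}(1)>0$ because $x_0\,{}^ty_0=0$. Let $E'$ be the spherical Eisenstein series on $G_k$ of type $(k_1,\dots,k_{r-1})$ with parameters $t_j-t_r$. If $r=2$, this means $E'(h)=\abs{\det h}_{\A}^{i(t_1-t_2)}$.

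\begin{lemma}\label{lm:reduction}
For $t$ as in \eqref{eq:t} and all $g\in G_n(\A)$ we have
\begin{equation*}
	\abs{E(g,f^{\flat},t)}\ll T^{\frac12dk^2+\epsilon}\int_{[G_k]}\abs{\Theta(h,g)E'(h)}dh.
\end{equation*}
\end{lemma}
\begin{proof}
Keep $T$ fixed and suppose first that all $\Im(t_j-t_{j+1})$ are large. Let $Q\supset P$ be the parabolic subgroup of type $(k,n-k)$. Only matrices of rank $k$ contribute to $\Theta$. Modulo $G_k(F)$ these are the $x_0\gamma$ with $\gamma\in Q(F)\backslash G_n(F)$. Unfolding gives $\int_{[G_k]}\Theta(h,g)E'(h)dh=\sum_{\gamma}\varphi(\gamma g)$. Here, for $\kappa\in K$ and $q\in Q(\A)$ with upper left block $q_1$,
\begin{equation*}
	\varphi(q\kappa)=\delta_Q(q)^{\frac12}\int_{G_k(\A)}\Phi(hx_0\kappa)E'(q_1h^{-1})\abs{\det h}_{\A}^{\frac n2}dh.
\end{equation*}
The function $E'$ is a spherical eigenfunction at every place, and its $k$ parameters are
\begin{equation*}
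	\mu=i(t_j-t_r)+\tfrac{k_j+1}{2}-e \qquad (1\leq j<r,\ 1\leq e\leq k_j).
\end{equation*}
The integral at $\p$ produces $f^{\flat}(\kappa)$. At the other places we have the spherical zeta integrals of \cite{GJ} at the point $s_0=\frac{n-k+1}{2}$. Their dependence on $\tau$ is found by scaling and analytic continuation. We get $\varphi(q\kappa)=\mathcal{Z}\,\delta_Q(q)^{1/2}E'(q_1)f^{\flat}(\kappa)$, where
\begin{equation*}
	\mathcal{Z}=c\,\Big(T^{-\frac{nk}{2}}(\pi\tau)^{-\frac{nk}{2}+\sum\mu}\prod_{\mu}\Gamma(s_0-\mu)\Big)^{d}\prod_{\mu}\zeta_F^{(\p)}(s_0-\mu),
\end{equation*}
$c>0$ is a constant, and the Euler factor at $\p$ is omitted. Induction in stages now gives
\begin{equation*}
	\abs{\det g}_{\A}^{it_r}\int_{[G_k]}\Theta(h,g)E'(h)\,dh=\mathcal{Z}\cdot E(g,f^{\flat},t).
\end{equation*}
Since $\Theta$ decays rapidly, this identity continues to all $t$ satisfying \eqref{eq:t}.

For such $t$ we have $\Im\mu\asymp T$, $\Im\mu>0$ and $\sum\Re\mu=0$. Moreover $\Re(s_0-\mu)\geq\frac{n-2k+2}{2}\geq 1$, so the zeta values are $\gg T^{-\epsilon}$. As $\arg\tau=-\frac{\pi}{2}+O(T^{-1})$, the power of $\tau$ cancels the exponential decay of the gamma factors up to a bounded factor. By Stirling's formula the bracket has size $T^{-nk/2+k(n-k)/2}=T^{-k^2/2}$. Hence $\abs{\mathcal{Z}}\gg T^{-dk^2/2-\epsilon}$.
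\end{proof}

\section{Bounds via Poisson summation}\label{sec:poisson}

Let $h\in\Sg_k$ and $g\in\Sg_n$. We keep the notation $a$, $b$, $c$, $A_i$ for the data attached to $h$, and write $a'$ for the diagonal part of $g$. When $h$ and $g$ act on $V$ we mean their archimedean components. There is a fixed integer $N_0\geq 1$ such that the finite part of $\Phi(h^{-1}xg)$, as a function of $x\in M(F)$, is supported on $M(N_0^{-1}\mathcal{O})$ and invariant under $M(N_0\mathcal{O})$.

\subsection{The decay of $\Theta(h,g)$}

The part of the height of $h$ which lies beyond the natural range is
\begin{equation*}
	\Ex(h)=\prod_{i=1}^k\max(1,A_iT^{-\frac12})^d.
\end{equation*}
It satisfies $\Ex(h)\leq\Ht(h)\leq T^{dk/2}\Ex(h)$.

\begin{lemma}\label{lm:decay}
There are constants $C,c_1>0$ such that
\begin{equation*}
	\Theta(h,g)\ll\big(T\Ht(h)\Ht(g)\big)^C\exp\Big(-c_1\big(\Ex(h)/\Ht(g)\big)^{\frac{1}{dk}}\Big).
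\end{equation*}
\end{lemma}
\begin{proof}
The bound without the exponential is trivial, so we may assume $\Ex(h)>\Ht(g)$. Factor $\Ex(h)=\Ex_+\Ex_-$ and $\Ht(g)=\Ht_+\Ht_-$, where the sign $-$ collects the diagonal entries less than $1$. One of the ratios $\Ex_{\pm}/\Ht_{\pm}$ is at least $(\Ex(h)/\Ht(g))^{1/2}$.

Suppose this is $\Ex_-/\Ht_-$. Let $j\geq 1$ be the number of indices with $a_i<T^{-1/2}$. If $x$ contributes to $\Theta$, then it has rank $k$. So the corresponding $j$ rows contain a non-zero $j\times j$ minor, whose norm is $\gg 1$. Taking the same minor of $a^{-1}xa'$ and multiplying over the archimedean places, we find
\begin{equation*}
	\abs{h^{-1}xg}^{dj}\asymp\abs{a^{-1}xa'}^{dj}\gg T^{\frac{dj}{2}}\,\Ex_-/\Ht_- .
\end{equation*}
Therefore $T^{-1}\abs{h^{-1}xg}^2\gg(\Ex(h)/\Ht(g))^{1/dk}$. We insert this in one half of the Gaussian and sum the other half trivially.

In the other case we apply Poisson summation first. This replaces $(\Phi,h,g)$ by $(\hat{\Phi},{}^th^{-1},{}^tg^{-1})$. The function $\hat{\Phi}_{\p}$ is again supported on matrices of rank $k$, and $\Re(\tau^{-1})\asymp T^{-1}$. So the same argument applies to the rows with $a_i>T^{1/2}$.
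\end{proof}

\subsection{The lattice attached to $\Theta(h,g)$}

Let $\mathfrak{b}=2N_0^{-1}\mathfrak{d}^{-1}$, where $\mathfrak{d}$ is the different of $F$. For $y\in M(N_0\mathcal{O})$ and $z\in M(\mathfrak{b})$ put
\begin{equation}
	Y=h^{-1}yg,\qquad Z=h^*\bar{z}\,g^{*-1}, \qquad\text{so that}\qquad \tr(YZ^*)=\tr(y\,{}^tz)\in F. \label{eq:YZ}
\end{equation}
The $Y$ and the $Z$ run through lattices $\Lambda_Y$ and $\Lambda_Z$ in $V$, which are dual to each other. Let $\alpha(h,g)$ be the invariant $\alpha$ of $\Lambda_Y\oplus\Lambda_Z$ with respect to the quadratic form
\begin{equation*}
	Q_T(Y,Z)=T\abs{Y-Z}^2+T^{-1}\big(\abs{Y}^2+\abs{Z}^2\big).
\end{equation*}
As a function of $h$ it depends only on $ba$.

\begin{lemma}\label{lm:theta}
We have $\abs{\Theta(h,g)}^2\ll\alpha(h,g)$.
\end{lemma}
\begin{proof}
The function $\Theta$ is a combination, with bounded coefficients, of boundedly many sums
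\begin{equation*}
	\vartheta=\covol(\Lambda_Y)^{\frac12}\sum_{x\in x_1+\Lambda_Y}\Phi_{\infty}(x).
\end{equation*}
We expand $\abs{\vartheta}^2$ and call the difference of the two variables $Y$. We have
\begin{equation*}
	\Phi_{\infty}(x+\tfrac12Y)\overline{\Phi_{\infty}(x-\tfrac12Y)}=T^{-\frac N2}\exp\Big(-\frac{2\pi}{T}\abs{x}^2-\frac{\pi}{2T}\abs{Y}^2+2\pi i\langle x,Y\rangle\Big).
\end{equation*}
Poisson summation in $x$ therefore gives
\begin{equation*}
	\abs{\vartheta}^2\ll\sum_{Y\in\Lambda_Y}\sum_{Z\in\Lambda_Z}\exp\Big(-\frac{\pi}{2}\big(T\abs{Y-Z}^2+T^{-1}\abs{Y}^2\big)\Big)\leq\sum_{Y,Z}e^{-\frac{\pi}{6}Q_T(Y,Z)}.
\end{equation*}
The claim follows from \eqref{eq:L1}.
\end{proof}

\subsection{A normal form}

Let $\mathcal{X}$ be the space of Hermitian $k\times k$ matrices over $F_{\infty}$, with norm $\abs{X}^2=\sum_{\nu}\tr X_{\nu}^2$. Let $\mathcal{Q}\subset\mathcal{X}$ be the cube on which all real coordinates lie in $[-1,1]$. On $V\oplus V$ we define
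\begin{equation*}
	\fu(X)(p,q)=(p+Xq,\,q),\qquad \fa(\mathbf{s})(p,q)=(e^{\mathbf{s}/2}p,\,e^{-\mathbf{s}/2}q),
\end{equation*}
for $X\in\mathcal{X}$ and real diagonal matrices $\mathbf{s}=\diag(s_1,\dots,s_k)$.

\begin{lemma}\label{lm:normal}
Fix $a$ and $g$, and put $s_i=\log(T/A_i^2)$. There are a lattice $\Lambda\subset V\oplus V$ and a map $b\mapsto X(b)\in\mathcal{X}$ with the following properties.
\begin{enumerate}
\item We have $\alpha(h,g)\asymp\alpha\big(\fa(\mathbf{s})\fu(-X(b))\Lambda\big)$.
\item We have $\alpha(\fu(X_0)\Lambda)\ll\Ht(g)^{2k}$ for all $X_0\in\mathcal{X}$.
\item For measurable $\phi\geq 0$ we have $\int_{\mathcal{B}}\phi(X(b))\,db\ll\sup_{X_0\in\mathcal{X}}\int_{\mathcal{Q}}\phi(X_0+X)\,dX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y'=yg$ and $z'=\bar{z}g^{*-1}$. Split the rows into those with $a_i\geq 1$, marked $+$, and the rest, marked $-$. Let $\Lambda$ be the lattice of all
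\begin{equation*}
	p=\begin{pmatrix}y'_+\\-z'_-\end{pmatrix},\qquad q=\begin{pmatrix}z'_+\\y'_-\end{pmatrix}.
\end{equation*}
The equation $Y=Z$ says that $y'=ba^2b^*z'$. Solving for $p$ turns it into $p=X(b)q$, where
\begin{equation*}
	b=\begin{pmatrix}b_+&b_0\\0&b_-\end{pmatrix},\qquad e=b_-^{-1},\qquad X(b)=\begin{pmatrix}b_+a_+^2b_+^*&b_0e\\(b_0e)^*&-e^*a_-^{-2}e\end{pmatrix}.
\end{equation*}

Let $A=\diag(A_1,\dots,A_k)$. The pair $(A^{-1}p,Aq)$ is a rearrangement of $(a^{-1}y',az')$ up to signs. Since $ba=ac$, it is the image of $(Y,Z)$ under a bounded linear map with bounded inverse. In these coordinates the subspace $Y=Z$ is the graph of $A^{-1}X(b)A^{-1}$, which is a bounded matrix. Comparing distances to this subspace we obtain
\begin{equation*}
	Q_T(Y,Z)\asymp T\abs{A^{-1}(p-X(b)q)}^2+T^{-1}\abs{Aq}^2.
\end{equation*}
This proves the first claim.

The lattice $\Lambda$ is the direct sum of a lattice $\Lambda_p$ of vectors $p$ and a lattice $\Lambda_q$ of vectors $q$. Applying \eqref{eq:L3} to the projection onto $q$ gives $\alpha(\fu(X_0)\Lambda)\leq\alpha(\Lambda_p)\alpha(\Lambda_q)$. Together, $\Lambda_p$ and $\Lambda_q$ consist of $k$ orthogonal copies of $N_0\mathcal{O}^ng$ and $k$ orthogonal copies of $\bar{\mathfrak{b}}^ng^{*-1}$. So the second claim follows from \eqref{eq:L2}.

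For the third claim we use $(b_+,b_0e,e)$ as coordinates on $\mathcal{B}$. Let $i\leq j$. In the block $+$ we have
\begin{equation*}
	X_{ij}=A_j^2\,b_{ij}b_{jj}+\sum_{l>j}A_l^2\,b_{il}\bar{b}_{jl},
\end{equation*}
and there $A_l$ decreases with $l$. In the block $-$ we have
\begin{equation*}
	-X_{ij}=A_i^2\,e_{ii}e_{ij}+\sum_{l<i}A_l^2\,\bar{e}_{li}e_{lj},
\end{equation*}
and there $A_l$ increases with $l$. In both sums $l$ stays in the block. Put $R_{ij}=\min(A_i,A_j)^2$ if $i$ and $j$ lie in the same block, and $R_{ij}=1$ otherwise. Then $X(b)$ lies in a box with sides of length $\asymp R_{ij}\geq 1$. The two formulae are triangular. They show that $b\mapsto X(b)$ is injective and that its Jacobian is comparable to the volume of the box. Cutting the box into translates of $\mathcal{Q}$ completes the proof.
\end{proof}

Each row of $p$ or $q$ has $2dn$ real coordinates. So the first two claims and \eqref{eq:L2} give the pointwise bound
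\begin{equation}
	\alpha(h,g)\ll\Ht(g)^{2k}\prod_i e^{dn\abs{s_i}}=T^{\frac N2}\,\Ht(h)^{-2n}\,\Ex(h)^{4n}\,\Ht(g)^{2k}. \label{eq:pointwise}
\end{equation}

\section{On averages of the lattice invariant}\label{sec:average}

In this section we prove the following estimate. Its point is that no power of $T$ is lost.

\begin{prop}\label{pr:mean}
For every $a$ as in \eqref{eq:siegel} and every $g\in\Sg_n$ we have
\begin{equation*}
	\delta(a)^{-1}\int_{\mathcal{B}}\alpha(ba,g)^{\frac kn}db\ll T^{\epsilon}\big(\Ex(a)^{2n}\Ht(g)^{2k}\big)^{\frac kn}.
\end{equation*}
\end{prop}

Let $J\subset\{1,\dots,k\}$ have $j\geq 1$ elements. Let $\mathcal{X}_J\subset\mathcal{X}$ consist of the matrices supported on $J\times J$. It has dimension $dj^2$, and we put $\mathcal{Q}_J=\mathcal{Q}\cap\mathcal{X}_J$. Let $D$ be the operator on $V\oplus V$ which is $1$ on the rows of $p$ indexed by $J$, is $-1$ on these rows of $q$, and is $0$ on all other rows. Put $\fa^J_s=\exp(sD/2)$ and $U_X(p,q)=(Xq,0)$. Then $\fu(X)=\exp U_X$, and
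\begin{equation}
	\fa^J_s\,\fu(X)=\fu(e^sX)\,\fa^J_s \qquad (X\in\mathcal{X}_J). \label{eq:commute}
\end{equation}
We let $D$ and $U_X$ act as derivations on the real exterior algebra of $V\oplus V$. The eigenvalues of $D$ there are integers of absolute value at most $2dnj$, and $U_X$ raises them by $2$.

The next lemma says that a subspace which is contracted quickly by $\fa^J_s$ is moved by many of the $\fu(X)$.

\begin{lemma}\label{lm:rank}
Let $w$ be a decomposable unit vector with $Dw=-\sigma w$. Then the quadratic form $X\mapsto\abs{U_Xw}^2$ on $\mathcal{X}_J$ has rank at least $j\sigma/(2n)$.
\end{lemma}
\begin{proof}
On $V\oplus V$ we have $[U_X^*,U_X](p,q)=(-X^2p,X^2q)$. If $X$ runs through an orthonormal basis of $\mathcal{X}_J$, then $\sum X^2$ is $j$ times the identity matrix on $J$. Hence $\sum[U_X^*,U_X]=-jD$. This identity persists on the exterior algebra. So the trace of our form is
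\begin{equation*}
	\sum\abs{U_Xw}^2=j\sigma+\sum\abs{U_X^*w}^2\geq j\sigma.
\end{equation*}

It remains to show that each eigenvalue of the form is at most $2n$. Write $w=w_1\wedge\dots\wedge w_l$ with orthonormal $w_i$, and let $\pi$ be the orthogonal projection away from their span. The vectors $U_Xw$ and $w$ lie in different eigenspaces of $D$, so they are orthogonal. Thus $U_Xw=\sum_iw_1\wedge\dots\wedge\pi U_Xw_i\wedge\dots\wedge w_l$, and the summands are mutually orthogonal. So $\abs{U_Xw}^2$ is at most the squared Hilbert--Schmidt norm of $U_X$ on the real space $V\oplus V$. The latter equals $2n\abs{X}^2$.
\end{proof}

\begin{lemma}\label{lm:local}
For every non-zero decomposable vector $v$ and every $s\geq 0$ we have
\begin{equation*}
	\int_{\mathcal{Q}_J}\abs{\fa_s^J\fu(X)v}^{-\frac kn}dX\ll e^{(dj(k-j)+\epsilon)s}\abs{v}^{-\frac kn}.
\end{equation*}
\end{lemma}
\begin{proof}
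Let $L$ be a large constant such that $e^L$ is an integer. We may assume that $\abs{v}=1$ and that $s=mL$ with an integer $m$. In this proof $C$ and the implied constants do not depend on $L$, unless this is indicated.

Call a non-zero vector \emph{$\sigma$-pure} if its component in the $(-\sigma)$-eigenspace of $D$ is at least $e^L$ times as long as each of its other components. The decomposable unit vectors form a compact set. So Lemma~\ref{lm:rank} provides $c_2>0$ with the following property for all large $L$: if $w$ is a $\sigma$-pure decomposable unit vector, then the form $X\mapsto\abs{U_Xw}^2$ has at least $j\sigma/(2n)$ eigenvalues exceeding $c_2$.

For $0\leq i\leq m$ put $v_i(X)=\fa^J_{iL}\fu(X)v$. The \emph{type} of $X$ records, for each $i<m$, whether $v_i(X)$ is pure and for which $\sigma$. The logarithm of the ratio of two non-zero components of $v_i(X)$ is a linear function of $i$, with slope at least $L/2$ in absolute value. Hence at most $C$ indices are not pure, and $\sigma$ is non-increasing along the pure ones. So there are at most $(m+2)^C$ types. Let $\mathcal{Y}\subset\mathcal{Q}_J$ be the set of all $X$ of one type.

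We estimate the measure of $\mathcal{Y}$ by dividing $\mathcal{Q}_J$ successively into cubes of side $2e^{-iL}$. Suppose that the index $i$ is $\sigma$-pure and that $X,X'\in\mathcal{Y}$ lie in the same cube of generation $i$. Then $B=e^{iL}(X'-X)$ is bounded, and $v_i(X')=\fu(B)v_i(X)$ by \eqref{eq:commute}. Let $w=v_i(X)/\abs{v_i(X)}$. The component of $\fu(B)w$ of eigenvalue $2-\sigma$ is $U_Bw+O(e^{-L})$. As $\fu(B)w$ is bounded and $\sigma$-pure, we conclude that
\begin{equation*}
	\abs{U_Bw}\ll e^{-L}.
\end{equation*}
So $B$ lies within $O(e^{-L})$ of a subspace of codimension at least $j\sigma^+/(2n)$ which depends only on $X$. Here $\sigma^+=\max(\sigma,0)$. Therefore $\mathcal{Y}$ meets at most a proportion $C\exp(-Lj\sigma^+/(2n))$ of the subcubes of the given cube.

At the same index we have $\abs{v_{i+1}(X)}\geq\frac12e^{-\sigma L/2}\abs{v_i(X)}$. Thus a pure index contributes to the product of the measure and the integrand a factor of at most
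\begin{equation*}
	C\exp\Big(L\,\frac{k\sigma-j\sigma^+}{2n}\Big)\leq Ce^{Ldj(k-j)},
\end{equation*}
where we used $\sigma\leq 2dnj$. An index which is not pure contributes at most $e^{CL}$. Since $\abs{v_0(X)}\asymp 1$, the integral is $\ll_L(m+2)^CC^me^{dj(k-j)s}$. We finish by choosing $L$ so large that $C\leq e^{\epsilon L/2}$.
\end{proof}

We pass from vectors to lattices by the argument of \cite[Section~5]{EMM}.

\begin{lemma}\label{lm:EMM}
Let $\mathcal{Y}\subset\mathcal{X}_J$ be a fixed bounded set. For every lattice $\Lambda\subset V\oplus V$ and every $s\geq 0$ we have
\begin{equation*}
	\int_{\mathcal{Y}}\alpha(\fa^J_s\fu(X)\Lambda)^{\frac kn}dX\ll e^{(dj(k-j)+\epsilon)s}\alpha(\Lambda)^{\frac kn}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathbb{E}$ denote the mean over $X\in\mathcal{Q}_J$. By Lemma~\ref{lm:local}, applied with $\epsilon/2$, we can fix $s_1\geq 2$ such that $\gamma_X=\fa^J_{s_1}\fu(X)$ satisfies
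\begin{equation*}
	\mathbb{E}\abs{\gamma_Xv}^{-\frac kn}\leq\frac{e^{(dj(k-j)+\epsilon)s_1}}{2N+1}\abs{v}^{-\frac kn}
\end{equation*}
for all decomposable $v\neq 0$. Let $R\geq 1$ bound the norms of all $\gamma_X^{\pm 1}$ on the exterior algebra. For a primitive subgroup $\Delta\subset\Lambda$ of rank $l$ put
\begin{equation*}
	\phi(\Delta)=(2R^2)^{-l(2N-l)}\covol(\Delta)^{-1},
\end{equation*}
and let $\tilde{\alpha}(\Lambda)=\max\phi(\Delta)$. Then $\tilde{\alpha}\asymp\alpha$.

Suppose that neither of $\Delta$, $\Delta'$ contains the other, and let $\Delta''$ be the primitive hull of their sum. We have $\covol(\Delta\cap\Delta')\covol(\Delta'')\leq\covol(\Delta)\covol(\Delta')$, see \cite[Lemma~5.6]{EMM}. By the strict concavity of $l(2N-l)$ this gives
\begin{equation*}
	\tilde{\alpha}(\Lambda)^2\geq\phi(\Delta\cap\Delta')\phi(\Delta'')\geq 4R^4\phi(\Delta)\phi(\Delta').
\end{equation*}
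So the $\Delta$ with $\phi(\Delta)\geq R^{-2}\tilde{\alpha}(\Lambda)$ form a chain, and there are at most $2N+1$ of them. For each $X$ the maximum $\tilde{\alpha}(\gamma_X\Lambda)$ is attained at the image of one of these. Summing over the chain we get
\begin{equation*}
	\mathbb{E}\,\tilde{\alpha}(\gamma_X\Lambda)^{\frac kn}\leq e^{(dj(k-j)+\epsilon)s_1}\tilde{\alpha}(\Lambda)^{\frac kn}.
\end{equation*}

We iterate this with independent $X_1,\dots,X_m\in\mathcal{Q}_J$. By \eqref{eq:commute},
\begin{equation*}
	\gamma_{X_m}\cdots\gamma_{X_1}=\fa^J_{ms_1}\,\fu(X_1+e^{-s_1}X_2+e^{-2s_1}X_3+\cdots).
\end{equation*}
The sum of all terms after the first lies in $\frac12\mathcal{Q}_J$. So the distribution of the whole sum dominates a fixed multiple of the Lebesgue measure on $\frac12\mathcal{Q}_J$. This proves the lemma for $\mathcal{Y}=\frac12\mathcal{Q}_J$ and $s=ms_1$. The general case follows because bounded elements change $\alpha$ by a bounded factor.
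\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mean}]
We apply Lemma~\ref{lm:normal}. Replacing each $s_i$ by $\max(s_i,0)$ costs a factor of at most $\Ex(a)^{2n}$ in $\alpha$, by \eqref{eq:L2}. After this replacement we have $\abs{s_i-s_l}\leq 2\abs{\log(a_i/a_l)}$, so that $\exp(d\sum_{i<l}\abs{s_i-s_l})\leq\delta(a)$. It therefore suffices to prove that
\begin{equation}
	\int_{\mathcal{Q}}\alpha(\fa(\mathbf{s})\fu(X)\Lambda)^{\frac kn}dX\ll T^{\epsilon}\exp\Big(d\sum_{i<l}\abs{s_i-s_l}\Big)\alpha(\Lambda)^{\frac kn} \label{eq:stages}
\end{equation}
for every lattice $\Lambda$ and all $0\leq s_i\leq\log T$.

Renumber the rows so that $s_1\geq\dots\geq s_k\geq s_{k+1}=0$. Put $J_j=\{1,\dots,j\}$ and $\fa_j=\fa^{J_j}_{s_j-s_{j+1}}$. For $X_j\in\mathcal{X}_{J_j}$ we have
\begin{equation*}
	\fa_1\fu(X_1)\cdots\fa_k\fu(X_k)=\fa(\mathbf{s})\,\fu\Big(X_k+\sum_{j<k}e^{-s_{j+1}}X_j\Big).
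\end{equation*}
Take $X_k$ uniformly in $k\mathcal{Q}$ and the other $X_j$ uniformly in $\mathcal{Q}_{J_j}$, all independently. The distribution of the argument of $\fu$ then dominates a fixed multiple of the Lebesgue measure on $\mathcal{Q}$. We apply Lemma~\ref{lm:EMM} to $X_1,\dots,X_k$ in turn. Since
\begin{equation*}
	\sum_jj(k-j)(s_j-s_{j+1})=\sum_{i<l}(s_i-s_l),
\end{equation*}
this gives \eqref{eq:stages}.
\end{proof}

\section{An individual bound for fields which are not CM}\label{sec:nonCM}

Let $F_1$ be the set of $\xi\in F$ for which there is $\xi'\in F$ with $\xi'_{\nu}=\bar{\xi}_{\nu}$ for all $\nu$. It is a subfield of $F$. If $F_1=F$, then $\xi\mapsto\xi'$ is an automorphism of order two with totally real fixed field, and $F$ is a CM field. In all other cases we can improve on \eqref{eq:pointwise}.

\begin{lemma}\label{lm:nonCM}
Suppose that $F$ is not a CM field, and let $\theta=1/(9d^2)$. For $h\in\Sg_k$ and $g$ in a fixed compact set we have
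\begin{equation*}
	\alpha(h,g)\ll T^{(1-\theta)\frac N2}\,\Ht(h)^{2n}.
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:pointwise} we may assume that $T$ is large. Let $w=(Y,Z)$ and $w'=(Y',Z')$ be lattice vectors, coming from $(y,z)$ and $(y',z')$ as in \eqref{eq:YZ}. Put
\begin{equation*}
	\xi=\tr(YZ'^*)=\tr(y\,{}^tz'),\qquad \xi'=\tr(Y'Z^*)=\tr(y'\,{}^tz).
\end{equation*}
Both lie in a fixed fractional ideal of $F$. We have $\xi-\bar{\xi}'=\tr(Y(Z'-Y')^*)+\tr((Y-Z)Y'^*)$ in $F_{\infty}$. With $\rho=Q_T(w)^{1/2}Q_T(w')^{1/2}$ this gives
\begin{equation}
	\abs{\xi_{\nu}},\abs{\xi'_{\nu}}\leq T\rho \qquad\text{and}\qquad \sum_{\nu}\abs{\xi_{\nu}-\bar{\xi}'_{\nu}}\leq 2\rho. \label{eq:conj}
\end{equation}
The symplectic form $\langle Y,Z'\rangle-\langle Y',Z\rangle$ is integral on the lattice, and by \eqref{eq:conj} it is at most $2\rho$ in absolute value. So the vectors with $Q_T<\frac12$ span an isotropic subspace. Hence the successive minima satisfy $\lambda_{N+1}\gg 1$.

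Call $w$ \emph{short} if $Q_T(w)^{1/2}\leq T^{\theta-1/2}$, and let $w$ and $w'$ be short. The algebraic number $\xi_{\nu}-\bar{\xi}'_{\nu}$ has bounded denominator and degree at most $4d^2$. By \eqref{eq:conj} it is $\ll T^{2\theta-1}$, and all its conjugates are $\ll T^{2\theta}$. Its norm is $\ll T^{8d^2\theta-1}=T^{-1/9}$, so it vanishes. As this holds for all $\nu$, we have $\xi\in F_1$.

Since $F_1\neq F$, there is $\omega\in F^{\times}$ with $\Tr_{F/\Q}(\omega F_1)=0$. The bilinear form $\Tr_{F/\Q}(\omega\tr(y\,{}^tz'))$ is non-degenerate on the $N$-dimensional $\Q$-space $M(F)$. We have shown that it vanishes whenever $y$ and $z'$ come from short vectors. So either the $Y$-components or the $Z$-components of all short vectors span a space of dimension at most $N/2$. The form $Q_T$ is symmetric in $Y$ and $Z$, and we may assume the former.

Let $m\leq N$ be the number of successive minima not exceeding $T^{\theta-1/2}$. Let $\Delta$ be generated by $m$ independent vectors attaining them. We apply \eqref{eq:L3} to $\pi(Y,Z)=T^{-1/2}Y$. The rank of $\pi\Delta$ is at most $\min(m,N/2)$, and on the kernel of $\pi$ we have $Q_T\geq\abs{Z}^2$. Thus
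\begin{equation*}
	(\lambda_1\cdots\lambda_m)^{-1}\leq\covol(\Delta)^{-1}\leq T^{\frac12\min(m,\frac N2)}\alpha(\Lambda_Y)\alpha(\Lambda_Z)\ll T^{\frac12\min(m,\frac N2)}\Ht(h)^{2n},
\end{equation*}
where the last step is \eqref{eq:L2}. Now \eqref{eq:L1} gives
\begin{equation*}
	\alpha(h,g)\ll T^{\frac12\min(m,\frac N2)+(\frac12-\theta)(N-m)}\Ht(h)^{2n}.
\end{equation*}
The exponent of $T$ is largest at $m=N/2$, where it equals $(1-\theta)N/2$.
\end{proof}

\section{The proof of the main theorems}\label{sec:proof}

We first combine the results of the last three sections.

\begin{prop}\label{pr:final}
Let $0\leq l\leq n-2k$ and put $I_l(g)=\int_{\Sg_k}\abs{\Theta(h,g)}\Ht(h)^l\,dh$. For $g\in\Sg_n$ we have
\begin{equation}
	I_l(g)\ll T^{\frac12dk(n-2k)+\epsilon}\,\Ht(g)^{n+k+l+\epsilon}. \label{eq:final1}
\end{equation}
If $F$ is not a CM field and $g$ lies in a fixed compact set, then
\begin{equation}
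	I_l(g)\ll T^{\frac12dk(n-2k)-\frac{k(n-2k-l)}{36d}+\epsilon}. \label{eq:final2}
\end{equation}
\end{prop}
\begin{proof}
There are $O((\log TR)^k)$ matrices $a$ with $\Ex(a)\leq R$, and $\delta(a)\geq 1$. So by Lemma~\ref{lm:decay} the $a$ with $\Ex(a)>T^{\epsilon}\Ht(g)^{1+\epsilon}$ contribute $O(1)$. The number of remaining $a$ is $\ll(T\Ht(g))^{\epsilon}$, and it suffices to treat one of them. By Lemma~\ref{lm:theta} and Proposition~\ref{pr:mean} its contribution is
\begin{equation}
	\ll\frac{\Ht(a)^l}{\delta(a)}\int_{\mathcal{B}}\alpha(ba,g)^{\frac12}db\ll T^{\epsilon}\,\Ht(a)^l\,\Ex(a)^{2k}\,\Ht(g)^{\frac{2k^2}{n}}\sup_{b\in\mathcal{B}}\alpha(ba,g)^{\frac{n-2k}{2n}}. \label{eq:one}
\end{equation}
Inserting \eqref{eq:pointwise} we bound this by
\begin{equation*}
	T^{\frac12dk(n-2k)+\epsilon}\,\Ht(a)^{l-(n-2k)}\,\Ex(a)^{2n-2k}\,\Ht(g)^k\leq T^{\frac12dk(n-2k)+\epsilon}\,\Ex(a)^{n+l}\,\Ht(g)^k,
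\end{equation*}
because $\Ht(a)\geq\Ex(a)$. This proves \eqref{eq:final1}.

In the second situation we have $\Ht(g)\ll 1$ and $\Ex(a)\ll T^{\epsilon}$. We may insert either \eqref{eq:pointwise} or Lemma~\ref{lm:nonCM} in \eqref{eq:one}. This gives the bound
\begin{equation*}
	T^{\frac12dk(n-2k)+\epsilon}\min\Big(\Ht(a)^{l-(n-2k)},\ T^{-\frac12\theta dk(n-2k)}\Ht(a)^{l+n-2k}\Big).
\end{equation*}
We use the first entry if $\Ht(a)\geq T^{\theta dk/4}$ and the second entry otherwise. In both cases the minimum is at most $T^{-\theta dk(n-2k-l)/4}$. As $\theta d/4=1/(36d)$, we obtain \eqref{eq:final2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show by induction on $r$ that, for every $f$ and every Siegel set $\Sg_n$,
\begin{equation}
	E(g,f,t)\ll T^{\frac12d\,d_P+\epsilon}\,\Ht(g)^{2n-\frac12} \qquad (g\in\Sg_n). \label{eq:induction}
\end{equation}
Right translation by a fixed element of $G_n(\A_{\fin})$ maps $\Sg_n$ into another Siegel set and preserves $\Ht$. So by Lemma~\ref{lm:translate} it suffices to treat $f=f^{\flat}$.

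Put $l=0$ if $r=2$ and $l=2k-\frac12$ if $r\geq 3$. We claim that
\begin{equation*}
	E'(h)\ll T^{\frac12d(d_P-k(n-k))+\epsilon}\,\Ht(h)^l \qquad (h\in\Sg_k).
\end{equation*}
For $r=2$ this holds because $\abs{E'}=1$. For $r\geq 3$ it is the induction hypothesis, since the type $(k_1,\dots,k_{r-1})$ is lacunary and its parameters satisfy \eqref{eq:t}. Lemma~\ref{lm:reduction} now gives
\begin{equation}
	E(g,f^{\flat},t)\ll T^{\frac12d\,d_P-\frac12dk(n-2k)+\epsilon}\,I_l(g). \label{eq:last}
\end{equation}
As $P$ is lacunary, we have $l\leq n-2k$ and $n+k+l<2n-\frac12$ in both cases. So \eqref{eq:final1} applies and yields \eqref{eq:induction}.

Every compact set lies in a part of a Siegel set on which $\Ht$ is bounded, and the first part of the theorem follows. The second part is Proposition~\ref{pr:lower} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonCM}]
Insert \eqref{eq:final2} in \eqref{eq:last}, with the same value of $l$, and apply Lemma~\ref{lm:translate}.
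\end{proof}

\appendix

\section{Compact unitary periods}

In this appendix $F$ is a CM field with maximal totally real subfield $F^+$, and $\eta$ is the quadratic character attached to $F/F^+$. The letter $v$ denotes places of $F^+$, with residue cardinality $q_v$. We write $F_v=F\otimes_{F^+}F_v^+$, and $K_v\subset G_n(F_v)$ is the corresponding factor of $K$. The involution $g\mapsto g^*$ is now defined over $F^+$. We follow the stabilization of periods due to Lapid and Rogawski \cite{LR} and Offen \cite{Of}; see also \cite{CO}.

Let $D_i(g)$ be the leading principal $i\times i$ minor of $gg^*$. We need one local formula. Let $v\nmid 2$ be finite and unramified in $F$. Let $\omega_1,\dots,\omega_{n-1}$ be unramified quasi-characters of $F_v^{+\times}$ of absolute value at most $1$ on a uniformizer, and put $\omega_{ab}=\omega_a\cdots\omega_{b-1}$. Then
\begin{equation}
	\int_{K_v}\prod_{i<n}\omega_i(D_i(\kappa))\,d\kappa=c_v\prod_{1\leq a<b\leq n}\frac{L_v(b-a,\ \omega_{ab}\,\eta^{b-a+1})}{L_v(b-a+1,\ \omega_{ab}\,\eta^{b-a})}, \label{eq:hironaka}
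\end{equation}
where $c_v>0$ does not depend on the $\omega_i$. At split places this is the Gindikin--Karpelevich formula. At inert places it is the value at the identity of the spherical function computed by Hironaka \cite{Hi}. The two cases are treated together in \cite{Of}.

\begin{prop}\label{pr:lower}
The second part of Theorem~\ref{th:main} holds.
\end{prop}
\begin{proof}
Let $U=\{g: gg^*=1\}$, an anisotropic group over $F^+$. Let $\mathcal{P}(f)$ be the integral of $E(\cdot,f,t)$ over the compact quotient $U(F^+)\backslash U(\A_{F^+})$. By Lemma~\ref{lm:translate} it is enough to find a fixed finite set of functions $f$ such that, for each $t$ in question, one of them satisfies $\abs{\mathcal{P}(f)}\gg T^{d\,d_P/2-\epsilon}$.

We unfold $\mathcal{P}(f)$ in the region of absolute convergence. Every flag in $F^n$ is non-degenerate for the Hermitian form. By the theorems of Witt and Landherr, the orbits of $U(F^+)$ on $P(F)\backslash G_n(F)$ are classified by the classes of $D_{m_1},\dots,D_{m_{r-1}}$ modulo norms, and all tuples of totally positive classes occur. Over a non-archimedean completion the orbits of non-degenerate flags are classified by the same invariants, and all tuples occur. At an archimedean place there is a single orbit. By class field theory, an adelic orbit of non-degenerate flags contains a rational one if and only if $\eta(D_{m_j})=1$ for all $j$, and then it contains exactly one. All stabilizers are products of $r$ unitary groups and have the same Tamagawa number.

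We detect the conditions $\eta(D_{m_j})=1$ with characters. The invariant measure on the non-degenerate flags over $F_v$ is $\prod_{j<r}\abs{D_{m_j}(\kappa)}_v^{-k_j-k_{j+1}}d\kappa$. For factorizable $f$ we therefore obtain
\begin{equation*}
	\mathcal{P}(f)=c\sum_{e\in\{0,1\}^{r-1}}\ \prod_{v<\infty}\frac{1}{c_v'}\int_{K_v}f_v(\kappa)\prod_{j<r}\eta_v^{e_j}(D_{m_j}(\kappa))\abs{D_{m_j}(\kappa)}_v^{z_j}d\kappa,
\end{equation*}
where
\begin{equation*}
	z_j=-\tfrac12(k_j+k_{j+1})-i(t_j-t_{j+1}).
\end{equation*}
Here $c>0$ is a constant, and $c_v'$ is the measure of the set of $\kappa\in K_v$ on which all $D_{m_j}$ are units. The archimedean integrals equal $1$, because there $\kappa\kappa^*=1$.

Let $S$ be a finite set of finite places which contains the ramified places, those above $2$, and a non-split place $v_0$. For $v\notin S$ we take $f_v=1$ and apply \eqref{eq:hironaka}, with $\omega_i=1$ unless $i$ is one of the $m_j$. The factors with $a$ and $b$ in the same block combine with $c_v$ to give $c_v'$. For fixed $a$, the product over all $b$ in a later block telescopes. So the product over $v\notin S$ equals
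\begin{equation*}
	\mathcal{L}_e=\prod_{j<j'}\prod_{u=1}^{k_j}\frac{L^S(x,\chi)}{L^S(x+k_{j'},\chi\eta^{k_{j'}})},\qquad x=u-\frac{k_j+k_{j'}}{2}-i(t_j-t_{j'}),
\end{equation*}
where $\chi\in\{1,\eta\}$ depends on $e$, $j$, $j'$ and $u$.

For $v\in S$ we take $f_v$ to be the characteristic function of a small neighbourhood of a non-degenerate flag, on which all $\abs{D_{m_j}}_v$ and $\eta_v(D_{m_j})$ are constant. For $v\neq v_0$ we use the standard flag. At $v_0$ we choose, for each $\varepsilon\in\{\pm 1\}^{r-1}$, a flag with $\eta_{v_0}(D_{m_j})=\varepsilon_j$. This defines functions $f^{\varepsilon}$. After continuation to real $t$ we have
\begin{equation*}
	\abs{\mathcal{P}(f^{\varepsilon})}\asymp\Big\vert\sum_e\mathcal{L}_e\prod_j\varepsilon_j^{e_j}\Big\vert.
\end{equation*}
Fourier inversion on $\{\pm1\}^{r-1}$ gives $\max_{\varepsilon}\abs{\mathcal{P}(f^{\varepsilon})}\gg\abs{\mathcal{L}_0}$.

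It remains to estimate $\mathcal{L}_0$. Since $P$ is lacunary we have $k_j\leq k_{j'}$ for $j<j'$, so that $\Re x\leq 0$ and $\Re x+k_{j'}\geq 1$. Also $\abs{\Im x}\asymp T$. The denominators are therefore $\ll T^{\epsilon}$. The field $F^+$ has degree $d$, so the functional equation gives
\begin{equation*}
	\abs{L(x,\chi)}\asymp T^{d(\frac12-\Re x)}\abs{L(1-x,\chi)}\gg T^{d(\frac12-\Re x)-\epsilon}.
\end{equation*}
Passing from $L$ to $L^S$ costs only a constant if $\Re x<0$. The case $\Re x=0$ occurs only for $(j,j')=(1,2)$ and $k_1=k_2$. There the omitted factors are $\gg(\log T)^{-\sharp S}$, by the assumption in the theorem for the prime powers $q_v$ with $v\in S$. Finally,
\begin{equation*}
	\sum_{j<j'}\sum_{u=1}^{k_j}\Big(\frac12-u+\frac{k_j+k_{j'}}{2}\Big)=\sum_{j<j'}\frac{k_jk_{j'}}{2}=\frac{d_P}{2}.
\end{equation*}
Thus $\abs{\mathcal{L}_0}\gg T^{d\,d_P/2-\epsilon}$, as required.
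\end{proof}

\begin{thebibliography}{99}

\bibitem{As} E.~Assing, \emph{On sup-norm bounds part II: $GL(2)$ Eisenstein series}, Forum Math. 31 (2019).

\bibitem{Be} J.~Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-archimedean case)}, in: Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984.

\bibitem{Bl} V.~Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu 19 (2020); arXiv:1602.02326.

\bibitem{BM} F.~Brumley and S.~Marshall, \emph{Lower bounds for Maass forms on semisimple groups}, Compos. Math. 156 (2020).

\bibitem{CO} G.~Chinta and O.~Offen, \emph{Unitary periods, Hermitian forms and points on flag varieties}, Math. Ann. 339 (2007).

\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) 147 (1998).

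\bibitem{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{Go} F.~G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent. Math. 157 (2004).

\bibitem{Hi} Y.~Hironaka, \emph{Spherical functions and local densities on Hermitian forms}, J. Math. Soc. Japan 51 (1999).

\bibitem{HX} B.~Huang and Z.~Xu, \emph{Sup-norm bounds for Eisenstein series}, Forum Math. 29 (2017).

\bibitem{IS} H.~Iwaniec and P.~Sarnak, \emph{$L^{\infty}$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) 141 (1995).

\bibitem{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017).

\bibitem{LO} E.~Lapid and O.~Offen, \emph{Compact unitary periods}, Compos. Math. 143 (2007).

\bibitem{LR} E.~Lapid and J.~Rogawski, \emph{Stabilization of periods of Eisenstein series and Bessel distributions on $GL(3)$ relative to $U(3)$}, Doc. Math. 5 (2000).

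\bibitem{MaW} J.~Marklof and M.~Welsh, \emph{Bounds for theta sums in higher rank I}, arXiv:2108.01040.

\bibitem{Mi} D.~Mili\'cevi\'c, \emph{Large values of eigenfunctions on arithmetic hyperbolic 3-manifolds}, Geom. Funct. Anal. 21 (2011).

\bibitem{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem{Of} O.~Offen, \emph{Stable relative Bessel distributions on $GL(n)$ over a quadratic extension}, Amer. J. Math. 129 (2007).

\bibitem{RS} Z.~Rudnick and P.~Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. 161 (1994).

\bibitem{Yo} M.~P.~Young, \emph{A note on the sup norm of Eisenstein series}, Q. J. Math. 69 (2018).

\end{thebibliography}

\end{document}
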